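# OPTIMAL VARIANCE REDUCTION IN UNIVARIATE SMOOTHING

Claude

*Autonomous unpublished manuscript*

*Abstract.* Cheng, Peng and Wu combined local linear estimates at three or six points so as to keep the asymptotic bias and multiply the asymptotic variance by 5/8 or 5/16. We find the best factor for every number $N\ge3$ of points, with arbitrary locations and weights. An explicit estimator has factor $1/(N-1)$, hence 1/2 and 1/5 in the two cases above, and needs no further smoothness. No combination does better for a class of kernels that contains all concave kernels, the biweight, triweight and tricube kernels, and the Normal kernel and its scale mixtures. Some condition on the kernel is necessary: no lower bound $c/N$ with $c>0$ holds for all kernels.

## 1. Introduction

The variance of a local linear estimator at $x$ can be reduced by combining its values at several points near $x$. If the weights reproduce quadratic polynomials, the leading bias is unaffected. This idea is due to Cheng, Peng and Wu [5]. With three equally spaced points they obtained the variance factor 5/8, and by averaging two such estimators they obtained 5/16 with six points. They left open the optimal choice of unequally spaced points (their Remark 2) and did not optimize over more than three points.

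We solve both problems for the kernels in common use. The best factor with $N$ points is $1/(N-1)$. It is reached by averaging $N-1$ estimates and cancelling the resulting curvature error with one remote estimate, which receives a small negative weight. The main work is the lower bound, since windows may overlap and negative weights can exploit the resulting correlations.

Interpolation of kernel estimators was studied earlier by Kogure [10], and Choi and Hall [6] combined local linear fits to reduce bias. The technique of [5] has been carried over to multivariate regression [3] and local likelihood [4]. We know of no improvement of its constants for a given number of points. Cheng and Hall [2] and Young, Shah and Samworth [14] reduce variance by nonlinear methods whose gain depends on the error distribution. The method of [14] also uses data far outside the main window, in that case to stabilize an estimated score function.

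Our lower bound is related to a conjecture of Hinrichs and Vybíral [8]. It states that $\sum_{i,j\le N}a_ia_j\rho(t_i-t_j)\ge\rho(0)(\sum a_j)^2/N$ for every nonnegative positive definite function $\rho$. Vybíral proved this when $\rho$ is the square of a real positive definite function [11], and recently disproved it in general [12]. We use his positive result, with the trace argument found in [9, 12]. Our problem concerns $\rho=K*K$, which need not be such a square, and requires the constant $N-1$.

Section 2 defines the estimators and Section 3 states the main results. Tuning is discussed in Section 4 and extensions in Section 5. Section 6 contains the proofs.

## 2. Methodology

### 2.1. Local linear regression

Let $(X_i,Y_i)$, $i=1,\dots,n$, be independent copies of $(X,Y)$, where $Y=m(X)+\sigma(X)\varepsilon$. Here $X$ has density $f$, and $\varepsilon$ is independent of $X$ with mean zero and variance one. For a kernel $K$, write $\nu_{20}=\int u^2K(u)\,du$ and $\nu_{02}=\int K^2$.

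Given a point $z$ and a bandwidth $h$, put $u_i=(X_i-z)/h$ and $s_l=(nh)^{-1}\sum_iu_i^lK(u_i)$. The local linear estimator, regularized as in [5, 7], is

$$\widehat m(z)=\sum_{i=1}^nW_iY_i,\qquad W_i=\frac{K(u_i)(s_2-s_1u_i)}{nh\,B_n},\qquad B_n=s_0s_2-s_1^2+(nh)^{-4}.$$

### 2.2. Variance reduced estimators

An *$N$-point rule* is a signed measure $\mu=\sum_{j=1}^Na_j\delta_{t_j}$, with distinct real nodes $t_j$, such that

$$\sum a_j=1,\qquad\sum a_jt_j=0,\qquad\sum a_jt_j^2=0.\tag{2.1}$$

Its estimator and its *variance factor* are

$$\widetilde m_\mu(x)=\sum_ja_j\widehat m(x+t_jh),\qquad V(\mu)=\frac1{\nu_{02}}\int\Big\{\sum_ja_jK(u-t_j)\Big\}^2du.$$

All the estimators of [5] have this form. Let $V_N(K)$ be the infimum of $V(\mu)$ over all $N$-point rules.

One extra node turns any centered measure into a rule. Let $\lambda=\sum_{j<N}b_j\delta_{r_j}$ have total mass one, first moment zero and second moment $v$. For large $D$, put $w=v/D^2$ and

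$$\mu_D=(1+w)\sum_{j<N}b_j\delta_{r_j+wD}-w\,\delta_{(1+w)D}.\tag{2.2}$$

Its mass is one and its first moment is zero. Its second moment is

$$(1+w)(v+w^2D^2)-w(1+w)^2D^2=(1+w)(v-wD^2)=0.$$

Thus $\mu_D$ is an $N$-point rule. Defining $V(\lambda)$ by the same formula as above, the triangle inequality gives $V(\mu_D)\to V(\lambda)$ as $D\to\infty$. Hence

$$V_N(K)\le V(\lambda).\tag{2.3}$$

The proposed estimator $\widetilde m_{N,D}$ uses (2.2) with

$$b_j=\frac1{N-1},\qquad r_j=2j-N,\qquad v=\frac{N(N-2)}3,\qquad D\ge N.$$

If $K$ vanishes outside $[-1,1]$, the windows do not overlap, so

$$V(\mu_D)=\frac{(1+w)^2}{N-1}+w^2.\tag{2.4}$$

## 3. Theoretical results

We use the following conditions.

**Assumption $(C_K)$.** $K$ is a bounded symmetric density vanishing outside $[-1,1]$.

**Assumption $(C_{m,f})$.** $m''$ exists near $x$. The functions $m''$, $f$ and $\sigma^2$ are continuous at $x$, and $f(x)>0$.

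### 3.1. Asymptotic mean squared error

The rule may depend on $n$, provided that

$$\sum_j|a_j|(1+t_j^2)=O(1),\qquad h\max_j|t_j|\to0.\tag{3.1}$$

**Theorem 1.** *Assume $(C_K)$, $(C_{m,f})$, $h\to0$ and $nh\to\infty$. For any sequence of rules satisfying (3.1),*

$$\mathrm E\{\widetilde m_\mu(x)\}-m(x)=\tfrac12m''(x)\nu_{20}h^2+o\{h^2+(nh)^{-1/2}\},\tag{3.2}$$

$$\mathrm{Var}\{\widetilde m_\mu(x)\}=\frac{\sigma^2(x)\nu_{02}}{nhf(x)}V(\mu)+o\{h^4+(nh)^{-1}\}.\tag{3.3}$$

*In particular, fix $N\ge3$ and let $D\to\infty$ with $Dh\to0$. Then $\widetilde m_{N,D}(x)$ has the bias (3.2), and*

$$\mathrm{Var}\{\widetilde m_{N,D}(x)\}=\frac1{N-1}\,\frac{\sigma^2(x)\nu_{02}}{nhf(x)}+o\{h^4+(nh)^{-1}\}.$$

**Remark 1.** Three points give 1/2 in place of 5/8, and six give 1/5 in place of 5/16. Five points already improve on the six-point estimator of [5]. Diverging spacings required a third or fourth derivative in [5, Remark 5]. Here none is needed, because the remote weight is $O(D^{-2})$.

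### 3.2. Optimality

Call a symmetric kernel *unimodal* if it is nonincreasing on $[0,\infty)$. Put

$$\kappa=\min\Big\{\frac1{10}+\frac5{12\sqrt{3\nu_{20}}},\ \frac9{10}-\frac38\nu_{20}\Big\}.$$

**Theorem 2.** *Suppose that one of the following holds:*

*(a) $K$ satisfies $(C_K)$, is unimodal, and has $\nu_{02}\le2/3$;*

*(b) $K$ satisfies $(C_K)$, is unimodal, and has $\nu_{02}\le\kappa$;*

*(c) $K$ is a square integrable scale mixture of centered Normal densities.*

*Then*

$$V_N(K)=\frac1{N-1}\qquad\text{for every }N\ge3.$$

*Under $(C_K)$ alone, $\{2\nu_{02}(N-1)\}^{-1}\le V_N(K)\le(N-1)^{-1}$.*

By Favard's inequality, a density that is concave on its support $[-1,1]$ has $\nu_{02}\le2/3$. So (a) covers all symmetric concave kernels, including the Uniform, Epanechnikov, cosine and triangular kernels. Their values of $\nu_{02}$ are $1/2$, $3/5$, $\pi^2/16$ and $2/3$. Case (c) covers the Normal, Laplace and logistic kernels. Table 1 verifies (b) for three more.

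**Table 1.** *Kernels covered by Theorem 2(b)*

| Kernel | $\nu_{20}$ | $\nu_{02}$ | $\kappa$ |
|---|---|---|---|
| Tricube | 35/243 | 175/247 ≈ 0.709 | 0.734 |
| Biweight | 1/7 | 5/7 ≈ 0.714 | 0.736 |
| Triweight | 1/9 | 350/429 ≈ 0.816 | 0.822 |

One might expect $V_N(K)=1/(N-1)$ for every kernel. This is false, even up to a constant factor.

**Theorem 3.** *For every $\eta>0$ there are an $N$ and a smooth kernel satisfying $(C_K)$ with $V_N(K)<\eta/N$. For $N=50$ there is a smooth kernel satisfying $(C_K)$ with $V_{50}(K)\le47/2352<1/50$.*

**Remark 2.** The kernels in Theorem 3 have many modes. We do not know whether unimodality alone implies $V_N(K)=1/(N-1)$.

**Remark 3.** The optimality in Theorem 2 is among $N$-point rules with a given kernel and bandwidth. As in [5], the expansions hold for each fixed $m$, and not uniformly over all $m$ with a bounded second derivative. They therefore do not contradict the minimax results of Fan [7]. See [1] for this distinction.

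## 4. Implementation

### 4.1. Bandwidth selection

Suppose $m''(x)\sigma(x)\ne0$, and let $h_0$ minimize the asymptotic mean squared error of $\widehat m(x)$. By Theorem 1, a rule with factor $V$ has optimal bandwidth $V^{1/5}h_0$ and asymptotic relative efficiency $V^{-4/5}$. The constant adjustment of bandwidth selectors proposed in [5] therefore still applies. The efficiency of $\widetilde m_{N,D}$ tends to $(N-1)^{4/5}$. This is 1.74 for three points and 3.62 for six, compared with 1.46 and 2.54 in [5].

### 4.2. The remote point

By (2.4), the excess over the optimal factor is $O(D^{-2})$. Table 2 gives some values. They are asymptotic constants; we have not studied finite sample performance.

**Table 2.** *Variance factors for kernels supported on $[-1,1]$*

| Estimator | Points | Farthest node | Factor |
|---|---|---|---|
| $\widetilde m_\pm$ of [5] | 3 | 3.41 | 0.625 |
| $\widetilde m_{3,4}$ | 3 | 4.25 | 0.568 |
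| $\widetilde m_{3,8}$ | 3 | 8.13 | 0.516 |
| $\widetilde m_a$ of [5] | 6 | 8.24 | 0.313 |
| $\widetilde m_{6,7}$ | 6 | 8.14 | 0.297 |
| $\widetilde m_{6,16}$ | 6 | 16.50 | 0.214 |

A large $D$ increases the higher-order bias, since the third moment of the rule is $-vD(1-w^2)$. For $N\ge4$ this moment can be removed at the cost of one node. Take $N-2$ symmetric nodes with spacing 2 and mean square $v'$, and put $w'=v'/(D^2-v')$. Give each of them weight $(1+w')/(N-2)$, and give each of $\pm D$ weight $-w'/2$. This rule has no odd moments, and its factor tends to $1/(N-2)$.

## 5. Generalizations

For local polynomials of odd degree $p$, the analogue of (2.1) is

$$\sum a_j=1,\qquad\sum a_jt_j^k=0\quad(k=1,\dots,q),\tag{5.1}$$

with $q=p+1$. These conditions are invariant under dilation of the nodes, so the windows can always be made disjoint. The variance factor is then $\sum a_j^2$, whatever the equivalent kernel.

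**Theorem 4.** *Let $q\ge2$ and $N\ge q+1$. The infimum of $\sum a_j^2$ over all weights and distinct nodes satisfying (5.1) is $1/(N-q+1)$.*

Thus the best factor with disjoint windows is $1/(N-p)$. The case $q=3$ shows that the symmetric rule of Section 4.2 is asymptotically optimal among rules with disjoint windows and zero third moment. For $q>2$ we make no claim about overlapping windows.

In $d$ dimensions, placing the nodes of (2.2) on a line satisfies all moment conditions of order at most two. So $3^d$ points give a factor approaching $1/(3^d-1)$, whereas the product of $d$ three-point rules from [5] gives $(5/8)^d$.

## 6. Proofs

**Proof of Theorem 1.** Let $z=z_n$ be any sequence tending to $x$. We first show that

$$\widehat m(z)=m(z)+\tfrac12m''(x)\nu_{20}h^2+\frac1{nhf(x)}\sum_iK(u_i)\sigma(X_i)\varepsilon_i+R_n(z),\tag{6.1}$$

where $\mathrm ER_n(z)^2=o\{h^4+(nh)^{-1}\}$.

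The means of $s_0,s_1,s_2$ tend to $f(x),0,f(x)\nu_{20}$. By Bernstein's inequality, a deviation of any fixed size from these limits has probability $O(e^{-cnh})$ for some $c>0$. Also $|s_l|\le s_0$, and every moment of $s_0$ is bounded. Write

$$W_i=\frac{K(u_i)}{nh}\Big\{\frac1{f(x)}+\Delta_i\Big\},\qquad|\Delta_i|\le\Delta:=\Big|\frac{s_2}{B_n}-\frac1{f(x)}\Big|+\frac{|s_1|}{B_n}.$$

Then $\Delta\to0$ in probability. Both $\Delta$ and $B_n^{-1}$ are bounded when the $s_l$ are close to their limits. On the complementary event, $B_n^{-1}\le(nh)^4$ and $\Delta\le1/f(x)+2s_0(nh)^4$. That event has exponentially small probability, so $\mathrm E\Delta^4\to0$ and $\mathrm EB_n^{-2}=O(1)$.

We have $\sum W_i=1-(nh)^{-4}/B_n$ and $\sum W_iu_i=0$. By the preceding bounds, $\sum W_iu_i^2\to\nu_{20}$ in $L^2$, and $\sum|W_i|$ is bounded in $L^2$. Taylor expansion of $m(X_i)$ about $z$ now gives the first two terms of (6.1), with a remainder of the stated size. The remaining error is $(nh)^{-1}\sum K(u_i)\Delta_i\sigma(X_i)\varepsilon_i$. Its second moment is at most $C(nh)^{-1}\mathrm E(s_0\Delta^2)=o\{(nh)^{-1}\}$. This proves (6.1).

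Since $z_n$ was arbitrary, (6.1) holds uniformly over the points $x+t_jh$. By (2.1), (3.1) and continuity of $m''$ at $x$,

$$\sum_ja_jm(x+t_jh)=m(x)+o\Big(h^2\sum_j|a_j|t_j^2\Big)=m(x)+o(h^2).$$

The combined noise term is $\{nhf(x)\}^{-1}\sum_i(K*\mu)\{(X_i-x)/h\}\sigma(X_i)\varepsilon_i$. It has mean zero and variance $\{\sigma^2(x)+o(1)\}\nu_{02}V(\mu)/\{nhf(x)\}$. The combined remainder has $L^2$ norm $o\{h^2+(nh)^{-1/2}\}$, because $\sum|a_j|$ is bounded. This gives (3.2) and (3.3).

For $\widetilde m_{N,D}$ we have $\sum|a_j|=1+2w$ and $\sum|a_j|t_j^2=2v(1+w)^2$. Hence (3.1) holds, and (2.4) completes the proof. □

Theorem 2 needs three lemmas. In them, $\mu=\sum a_j\delta_{t_j}$ is any finitely supported signed measure, with $N_+$ positive and $N_-$ negative atoms. Put

$$F=K*\mu,\qquad M=\int F=\sum a_j,\qquad\mathcal E(\mu)=\int F^2,\qquad J(\mu)=\int(2F-F^2).$$

If $M\le0$, then $J(c\mu)\le0$ for all $c>0$. If $M>0$, then

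$$\max_{c>0}J(c\mu)=M^2/\mathcal E(\mu).\tag{6.2}$$

**Lemma 1.** *The bound $J(\mu)\le N_+/\beta$ holds for all $\mu$ in each of the following cases:*

*(i) $\beta=1/2$, if $K$ satisfies $(C_K)$;*

*(ii) $\beta=5/(12\sqrt{3\nu_{20}})$, if $K$ satisfies $(C_K)$ and is unimodal;*

*(iii) $\beta=\nu_{02}$, if $K$ is as in Theorem 2(c).*

**Proof.** For (i), note that $2F-F^2\le1_{\{F>0\}}$, and that $\{F>0\}$ has length at most $2N_+$.

For (ii) and (iii) it suffices to prove $\mathcal E(\mu)\ge\beta M^2/N_+$ when $M>0$. We use the following form of Vybíral's inequality [11]: for a real characteristic function $\varphi$,

$$\sum_{i,j}a_ia_j\varphi(t_i-t_j)^2\ge M^2/N_+.\tag{6.3}$$

To see this, write $\varphi(t_i-t_j)=v_i^Tv_j$ with unit vectors $v_j$, and let $H=\sum a_jv_jv_j^T$. The left side of (6.3) is $\operatorname{tr}H^2$. The matrix $H$ has at most $N_+$ positive eigenvalues, and their sum is at least $\operatorname{tr}H=M$. The Cauchy–Schwarz inequality gives (6.3).

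In case (iii), $(K*K)(t)/\nu_{02}$ is a probability mixture of functions $e^{-st^2}$, each the square of a characteristic function. Since $\mathcal E(\mu)=\sum a_ia_j(K*K)(t_i-t_j)$, averaging (6.3) proves the claim.

In case (ii), $K$ is the density of $\tau U$, where $U$ is uniform on $[-1,1]$, $\tau$ is independent of $U$, and $\mathrm E\tau^2=3\nu_{20}$. Redheffer's inequality [13] states that $(\sin s)/s\ge(\pi^2-s^2)/(\pi^2+s^2)$ for all real $s$. Its right side is convex in $s^2$. Put $\Omega=\pi/\sqrt{3\nu_{20}}$ and $y=|\omega|/\Omega$. By Jensen's inequality, the Fourier transform of $K$ satisfies

$$\widehat K(\omega)=\mathrm E\frac{\sin\tau\omega}{\tau\omega}\ge\frac{1-y^2}{1+y^2}.$$

Let $g$ be the density proportional to $(1-4\omega^2/\Omega^2)_+$. Direct integration gives

$$(g*g)(\omega)=\frac6{5\Omega}(1-y)_+^3(1+3y+y^2).$$

For $0\le y\le1$,

$$(1+y)^2-(1+y^2)^2(1-y)(1+3y+y^2)=y^2(1-3y+3y^2+2y^4+y^5)\ge0.$$

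Hence $\widehat K^2\ge(5\Omega/6)\,g*g$ everywhere. Let $\varphi$ be the characteristic function of $g$. Plancherel's identity gives

$$\mathcal E(\mu)=\frac1{2\pi}\int\Big|\sum_ja_je^{i\omega t_j}\Big|^2\widehat K(\omega)^2d\omega\ge\frac{5\Omega}{12\pi}\sum_{j,l}a_ja_l\varphi(t_j-t_l)^2,$$

and (6.3) finishes the proof. □

Taking a single atom shows that $\beta\le\nu_{02}$. The next lemma charges the difference $\nu_{02}-\beta$ to the negative atoms.

**Lemma 2.** *In cases (i) and (ii) of Lemma 1,*

$$\nu_{02}J(\mu)\le N_++6N_-(\nu_{02}-\beta).$$

*If the leftmost or rightmost atom is negative, $6N_-$ may be replaced by $6N_--2$.*

**Proof.** Delete, one at a time, the positive atoms at distance at least 2 from every negative atom. For such an atom $a\delta_t$, the function $K(\cdot-t)$ has nonnegative inner product with the rest of $F$. Its deletion therefore lowers $J$ by at most $2a-\nu_{02}a^2\le1/\nu_{02}$.

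Let $\mu'$ be what remains and $N'$ its number of positive atoms. Let $\ell$ be the length of the union of their windows $[t-1,t+1]$. Then $J(\mu')\le N'/\beta$ by Lemma 1, and $J(\mu')\le\ell$ as in the proof of Lemma 1(i). Hence

$$\nu_{02}J(\mu)\le N_+-N'+\beta J(\mu')+(\nu_{02}-\beta)J(\mu')\le N_++(\nu_{02}-\beta)\ell.$$

Each of these windows lies within distance 3 of a negative atom, so $\ell\le6N_-$. If the rightmost atom is negative and lies at $t$, the windows associated with it lie in $[t-3,t+1]$, which saves 2. The leftmost case is symmetric. □

Call $\mu$ a *chain* if consecutive atoms are less than 2 apart.

**Lemma 3.** *Assume (a) or (b) of Theorem 2. Let $\mu$ be a chain with $k\ge2$ atoms $t_1<\dots<t_k$ and $M=1$. Put $z=\sum a_jt_j$, and suppose that $\sum a_j(t_j-z)^2\le0$. Then $\mathcal E(\mu)\ge\nu_{02}/(k-1)$.*

**Proof.** At least one atom is negative. Unimodality gives $\nu_{20}\le1/3$, so under either (a) or (b),

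$$\nu_{02}\le\tfrac9{10}-\tfrac38\nu_{20}.\tag{6.4}$$

We begin with a bound from a quadratic test function. For an interval $I=[c-A,c+A]$, put

$$u=(s-c)/A,\qquad\xi=(z-c)/A,\qquad Q(s)=1-u^2+2\xi u.$$

Since $\int sF(s)\,ds=z$ and $\int(s-z)^2F(s)\,ds\le\nu_{20}$,

$$\int QF\ge1+\xi^2-\frac{\nu_{20}}{A^2},\qquad\int_IQ^2=A\Big(\frac{16}{15}+\frac83\xi^2\Big).$$

If $QF\le0$ outside $I$, then expanding $\int_I\{F-3Q/(4A)\}^2\ge0$ yields

$$\mathcal E(\mu)\ge\frac3{2A}\int QF-\frac9{16A^2}\int_IQ^2\ge\frac1A\Big(\frac9{10}-\frac{3\nu_{20}}{2A^2}\Big).\tag{6.5}$$

*Case 1: both end atoms are positive.* Then $k\ge3$, and $F\ge0$ outside $[t_2-1,t_{k-1}+1]$. Take $A=k-1$, and put $c_L=t_1-1+A$ and $c_R=t_k+1-A$. Because $\mu$ is a chain,

$$c_R-A\le t_2-1,\qquad c_L+A\ge t_{k-1}+1.$$

We choose $c$ so that $QF\le0$ outside $I$.

- If $z\ge c_R$, take $c=c_R$. To the right of $I$ we have $F=0$. To the left we have $F\ge0$, and $Q\le0$ because $\xi\ge0$.
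- If $z\le c_L$, take $c=c_L$ and argue symmetrically.
- If $c_L<z<c_R$, take $c=z$. Then $I$ contains $[t_2-1,t_{k-1}+1]$ and $\xi=0$. So $F\ge0$ and $Q\le0$ outside $I$.

As $A\ge2$, the claim follows from (6.4) and (6.5).

*Case 2: an end atom is the only negative atom.* By symmetry let it be $t_k$. Maximize $J(\lambda)$ over $\lambda=\sum_{j<k}b_j\delta_{t_j}$ with all $b_j\ge0$. A maximizer exists because $J(\lambda)\le\sum(2b_j-\nu_{02}b_j^2)$.

Put $G=K*K*\lambda$. The first-order conditions give $G(t_j)\ge1$ for $j<k$, with equality when $b_j>0$. Since $K*K\ge0$, it follows that $b_j\le1/\nu_{02}$ and

$$\mathcal E(\lambda)=\int G\,d\lambda=\sum b_j\le(k-1)/\nu_{02}.$$

The function $K*K$ is symmetric and unimodal, being a mixture of convolutions of centered uniform densities. So $G$ is nonincreasing to the right of the last atom of $\lambda$, and $G(t_k)\le1$. Therefore

$$1=\sum a_j\le\int G\,d\mu\le\{\mathcal E(\mu)\mathcal E(\lambda)\}^{1/2},$$

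which proves the claim.

*Case 3: an end atom is negative and $N_-\ge2$.* Under (b), take $\beta$ from Lemma 1(ii), so that $\nu_{02}-\beta\le1/10$. Lemma 2 and (6.2) give

$$\nu_{02}/\mathcal E(\mu)\le N_++(6N_--2)/10\le N_++N_--1=k-1.$$

Under (a), it suffices to show $\mathcal E(\mu)\ge2/\{3(k-1)\}$. For $k\le5$ this follows from Lemma 1(i), which gives $\mathcal E(\mu)\ge1/\{2(k-2)\}$. For $k\ge6$, apply (6.5) with $A=k$ and an interval $I$ containing the support of $F$. This gives $\mathcal E(\mu)\ge4/(5k)\ge2/\{3(k-1)\}$. □

**Proof of Theorem 2.** For the upper bound, apply (2.3) to the uniform measure on $N-1$ equally spaced symmetric nodes, and let the spacing tend to infinity. Since $(K*K)(t)\to0$ as $|t|\to\infty$, we obtain $V_N(K)\le1/(N-1)$.

Let $\mu$ be an $N$-point rule. The condition $\sum a_jt_j^2=0$ forces $N_+\le N-1$. Lemma 1(i) and (iii), with (6.2), give the lower bounds under $(C_K)$ alone and under (c).

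Now assume (a) or (b). We may suppose $\mu\ne\delta_0$. Split $\mu$ into maximal chains $\mu_i$, with $k_i$ atoms and masses $M_i$. Windows from different chains do not overlap, so $J(c\mu)=\sum_iJ(c\mu_i)$. Under either hypothesis, Lemma 2 applies with $\nu_{02}-\beta\le1/6$. Thus

$$\nu_{02}J(c\mu_i)\le k_i\qquad\text{for all }i\text{ and all }c>0.$$

We claim that for some $i$ the right side can be replaced by $k_i-1$. This is clear if some $M_i\le0$. Otherwise, let $z_i$ and $v_i$ be the first moment and the centered second moment of $\mu_i/M_i$. Then

$$0=\int t^2d\mu=\sum_iM_i(z_i^2+v_i).$$

A chain with one atom has $v_i=0$. If all longer chains had $v_i>0$, this identity would force $\mu=\delta_0$. So some chain has $k_i\ge2$ and $v_i\le0$. Lemma 3, applied to $\mu_i/M_i$, and (6.2) prove the claim.

Summing gives $\nu_{02}J(c\mu)\le N-1$ for all $c>0$. By (6.2), $V(\mu)\ge1/(N-1)$. □

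**Proof of Theorem 3.** Let $\theta_1,\dots,\theta_d$ be independent and uniform on $[0,2\pi]$, and let $\|\cdot\|$ be the corresponding $L^2$ norm. Put $y_i=\sqrt2\cos\theta_i$ and $Z=d^{-1/2}\sum y_i$. Let $P\ne0$ be a multilinear polynomial in the $y_i$ with nonnegative coefficients. For $0<b<\sqrt{2d}$, put $T=(Z-b)/(\sqrt{2d}-b)$.

For a trigonometric polynomial $G$ with frequencies $l\in\{-2,\dots,2\}^d$, let $\lambda_G$ be the measure that places the $l$th Fourier coefficient of $G$ at $\sum l_i5^{-i}$. These points lie in $(-1/2,1/2)$ and are at least $5^{-d}$ apart.

Let $K_0$ be a smooth symmetric density supported in $[-5^{-d}/2,5^{-d}/2]$, and let $K$ be the density proportional to $K_0*\lambda_P$. Then $K$ satisfies $(C_K)$. The measure $\lambda_T$ is symmetric, has mass one and has $2d+1$ atoms. Also $\lambda_T*\lambda_P=\lambda_{TP}$. By Parseval's identity and (2.3),

$$V_{2d+2}(K)\le V(\lambda_T)=\frac{\|(Z-b)P\|^2}{(\sqrt{2d}-b)^2\|P\|^2}.\tag{6.6}$$

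For the explicit example take $d=24$, $P=\sqrt3+Z$ and $b=\sqrt3/2$. Since $\mathrm EZ^4=3-3/(2d)$, the numerator is $47/16$. The denominator is $147$, so the ratio is $47/2352$.

For the first assertion, let $e_k$ be the $k$th elementary symmetric polynomial in the $y_i$, and let $e_k^{(i)}$ be the one omitting $y_i$. The functions $\psi_k=\binom dk^{-1/2}e_k$ are orthonormal, and

$$\Big(\sum_iy_i\Big)e_k=(k+1)e_{k+1}+(d-k+1)e_{k-1}+\sum_i(\cos2\theta_i)e_{k-1}^{(i)}.$$

The last sum has orthogonal terms and squared norm $\frac k2\binom dk$. So for fixed $k\ge1$,

$$\|Z\psi_k-\sqrt{k+1}\,\psi_{k+1}-\sqrt k\,\psi_{k-1}\|\to0\qquad(d\to\infty).$$

Fix a smooth nonzero function $\chi\ge0$ supported in $[-1,1]$, and a large integer $L$. Take $c_k=\chi\{(k-L^3)/L\}$, $P=\sum c_k\psi_k$ and $b=2L^{3/2}$. As $d\to\infty$, the right side of (6.6) multiplied by $2d+2$ tends to

$$\sum_k\big(\sqrt k\,c_{k-1}+\sqrt{k+1}\,c_{k+1}-bc_k\big)^2\Big/\sum_kc_k^2.$$

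Only $O(L)$ terms are nonzero. For these, $\sqrt k$ and $\sqrt{k+1}$ equal $L^{3/2}+O(L^{-1/2})$, and $c_{k-1}-2c_k+c_{k+1}=O(L^{-2})$. The numerator is therefore $O(1)$, while the denominator is asymptotic to $L\int\chi^2$. Choosing first $L$ and then $d$ large completes the proof. □

**Proof of Theorem 4.** Order the nodes and put $S_j=a_1+\dots+a_j$, so that $S_0=0$ and $S_N=1$. We may suppose $\mu\ne\delta_0$. The function $G(t)=\mu((-\infty,t])-1_{\{t\ge0\}}$ is then nonzero and has compact support. By (5.1) and integration by parts, it is orthogonal to all polynomials of degree less than $q$. Hence it changes sign at least $q$ times.

Let $r$ be the number of nonpositive nodes. The nonzero values of $G$ occur, in order, in the following list of $N$ numbers:

$$S_1,\dots,S_r,\ S_r-1,\dots,S_{N-1}-1.$$

Let $i\le r$ be the largest index with $S_i\le0$, and let $l\ge r$ be the smallest with $S_l\ge1$. Then $i<l$. The $l-i$ consecutive entries $S_{i+1},\dots,S_r,S_r-1,\dots,S_{l-1}-1$ have at most one sign change, and each other entry adds at most one. Thus $q\le1+N-(l-i)$. Since $a_{i+1}+\dots+a_l\ge1$,

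$$\sum a_j^2\ge\frac1{l-i}\ge\frac1{N-q+1}.$$

Conversely, let $\lambda$ be uniform on $N-q+1$ distinct points with mean zero. Let $x_0,\dots,x_q$ consist of two of these points together with $D,2D,\dots,(q-1)D$, and let $\ell_0,\dots,\ell_q$ be the associated Lagrange polynomials. For large $D$, the measure

$$\lambda+\sum_{i=0}^q\Big\{\ell_i(0)-\int\ell_i\,d\lambda\Big\}\delta_{x_i}$$

has $N$ nodes and satisfies (5.1). As $D\to\infty$, each $\ell_i$ converges pointwise to a polynomial of degree at most one. All the corrections in braces therefore tend to zero, and the sum of squared weights tends to $1/(N-q+1)$. □
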